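\documentstyle[preprint,aps]{revtex}
\def\Tr{{\rm Tr}\,}
\def\str{{\rm str}}
\def\dl{(\!(}
\def\dr{)\!)}
\begin{document}

\draft

\title{Orbital Magnetism of 2D Chaotic Lattices\\
at Temperatures below the Band Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the variance and the canonical average of the orbital
susceptibility of a 2D lattice of identical chaotic cells, for an arbitrary
ratio of the temperature $T$ to the band spacing $\Delta$. The electrons do
not interact, the conductance of a cell is large, and the bands are described
by random matrix theory. The variance is obtained as an explicit integral,
nonperturbative in $\Delta/T$. It does not saturate at $T\sim\Delta$. For
$T\ll\Delta$ it grows as
$(208/3\pi-20)(k_Fl)^3\chi_L^2\ln(\Delta/T)$, where $k_F$ is the Fermi
wavevector, $l$ is the mean free path and $\chi_L$ is the Landau
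susceptibility. The logarithm comes from nearly gapless Dirac cones. The
paramagnetic part of the average does saturate, at
$(2/\pi+3\pi/8)k_Fl|\chi_L|$.
\end{abstract}

\vspace{1 cm}

Quantum interference dominates the orbital magnetism of a small disordered
conductor. The susceptibility fluctuates from sample to sample by much more
than its Landau value, and at a fixed number of electrons its average acquires
a paramagnetic part \cite{Oh91,Rav92,Alt93}. Both effects grow on cooling.
They are therefore largest at temperatures of the order of the level spacing
and below, where the expansion in diffusons and Cooperons fails.

Nesvizhskii and Zyuzin \cite{NZ} studied these effects in a chaotic lattice,
obtained by repeating one disordered cell periodically. In the diffusion
approximation, which requires $T\gg\Delta$, they found
$\langle\delta\chi^2\rangle\sim(\Delta/T)(k_Fl)^3\chi_L^2$ and a paramagnetic
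average of the order of $(\Delta/T)k_Fl|\chi_L|$. Their low temperature
estimate, $\delta\chi\sim(k_Fl)^{3/2}|\chi_L|$, is the value of this result at
the edge of its range. In zero field, much is known beyond that range. The
Bloch momentum acts as an external parameter, and chaotic bands obey universal
parametric statistics \cite{Tan93,Sim93,Muc94,Dit97}. Close pairs of levels
are known to control the magnetism of isolated grains at $T\ll\Delta$
\cite{vV,Mur26} and the short-range correlations of the Berry curvature
\cite{Gat20}. These results do not give the susceptibility of a lattice,
because in a magnetic field the two components of the momentum do not commute.
We know of no calculation of its statistics for $T<\Delta$.

In this letter we find the variance and the average for all $T/\Delta$. The
variance is given by Eqs.\ (\ref{var}), (\ref{K}), (\ref{phi1}) and
(\ref{phi2}), and the average by Eq.\ (\ref{av}). We consider $N\to\infty$
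square cells of side $a$, in the linear response to a perpendicular field $H$.
The spin-degenerate bands have mean spacing $\Delta=2\pi\hbar^2/m^*a^2$. The
conductance is $g=2\pi\hbar D/\Delta a^2=k_Fl/2\gg1$, where $D$ is the
diffusion constant, and $\chi_L=-e^2Na^2/12\pi m^*c^2$.

We rely on the usual universality of chaotic spectra: well below the Thouless
energy $\hbar D/a^2$, the statistics depend only on $\Delta$, $g$ and the
symmetry \cite{Tan93,Sim93}. We may then choose a convenient cell. We take a
scattering network with $M$ channels per cell, and use the equivalence of
circular and Gaussian ensembles at large $M$ \cite{Zir96}. The energies
$\varepsilon$ are those for which $e^{2\pi i\varepsilon/M\Delta}{\cal U}$ has
an eigenvalue one, where
\begin{equation}
{\cal U}=U\,{\cal T}\exp\Big(-i\int_0^1dt\sum_{\nu=1}^4V_\nu(t)h_\nu\Big),
\qquad
\{h_\nu\}=\{\cos\hat k_xa,\ \sin\hat k_xa,\ \cos\hat k_ya,\ \sin\hat k_ya\}.
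\label{U}
\end{equation}
Here $[\hat k_x,\hat k_y]=ieH/\hbar c$, and $U$ is a Haar-distributed
$M\times M$ unitary matrix. The hopping matrices $V_\nu$ are independent,
Hermitian and Gaussian, with
$\langle V_{pq}(t)V_{q'p'}(t')\rangle
=2gM^{-2}\delta_{pp'}\delta_{qq'}\delta(t-t')$. All these matrices are the
same in every cell. We take $M\to\infty$ and then $g\to\infty$, at fixed
$T/\Delta$.

Let $t_m$ be the trace of ${\cal U}^m$ per cell, and let $\tau=m/M$ be the
time in units of $2\pi\hbar/\Delta$. By Poisson summation, the fluctuating
part of the thermodynamic potential, including spin, is
\begin{displaymath}
\delta\Omega=\frac{N\Delta}{\pi^2M}\sum_{m\ge1}\frac{R(\tau)}{\tau^2}\,
{\rm Re}\,\big(e^{2\pi i\tau\mu/\Delta}t_m\big),\qquad
R(\tau)=\frac{2\pi^2T\tau/\Delta}{\sinh(2\pi^2T\tau/\Delta)} .
\end{displaymath}
Different $m$ are uncorrelated, since the phase of $U$ is uniformly
distributed. We write
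\begin{displaymath}
\langle t_m(H_1)\,\overline{t_m(H_2)}\rangle=\frac{M}{4\pi g}K,\qquad
K=\sum_{i,j}K_{ij}(\tau)\beta_1^i\beta_2^j,\qquad
\beta=\frac{ga^2eH}{\hbar c}.
\end{displaymath}
The network (\ref{U}) has no time reversal symmetry. In a lattice that has it,
the statistics at a generic momentum ${\bf k}$ are still unitary
\cite{Muc94,Dit97}, but ${\bf k}$ and $-{\bf k}$ contribute equally to the
part of $\Omega$ that is even in $H$. This doubles the correlation function of
that part. We include this factor 2 from now on, so that
\begin{equation}
\langle\delta\Omega(\mu_1,H_1)\,\delta\Omega(\mu_2,H_2)\rangle=
\frac{N^2\Delta^2}{4\pi^5g}\int_0^\infty\frac{d\tau}{\tau^4}R^2K
\cos\frac{2\pi\tau(\mu_1-\mu_2)}{\Delta},
\label{cov}
\end{equation}
where only even $i,j$ are kept in $K$. Since $\chi=-\partial_H^2\Omega$ and
$N\Delta(ea^2/\hbar c)^2=24\pi^2|\chi_L|$, we have
\begin{equation}
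\langle\delta\chi^2\rangle=\frac{72}{\pi}(k_Fl)^3\chi_L^2
\int_0^\infty\frac{d\tau}{\tau^4}R^2(\tau)K_{22}(\tau).
\label{var}
\end{equation}
It remains to calculate $K_{22}$ at all times.

We first replace the magnetic field by a finite matrix problem. The trace
$t_m$ is a sum over closed paths, and a path of area ${\cal A}$ carries the
phase $eH{\cal A}/\hbar c$. Substitute $\hat k_{x,y}\to k_{x,y}+\kappa_{x,y}$,
where $\kappa_{x,y}$ are Hermitian $n\times n$ matrices. Averaging over
${\bf k}$ in the Brillouin zone again selects the closed paths. The ordered
product of translations along such a path is the exponential of
$\pm{\cal A}[\kappa_x,\kappa_y]$ plus higher commutators. Its trace is
$n+\frac12{\cal A}^2\Tr[\kappa_x,\kappa_y]^2+O(\kappa^5)$. Hence the $H^2$
term of $t_m$ is $-\frac12(eH/\hbar c)^2$ times the coefficient of
\begin{displaymath}
\omega=\Tr\kappa_x\kappa_y\kappa_x\kappa_y
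\end{displaymath}
in the zone average of $\Tr{\cal U}^m$. This is a form of Fukuyama's formula
\cite{Fuk71}.

Next let $Z_m$ be the coefficient of $z^m$ in
$\det(1-z{\cal U})^{-1}=\exp\sum_{m'}z^{m'}\Tr{\cal U}^{m'}/m'$. Each
$\Tr{\cal U}^{m'}$ is linear in the traces of products of $\kappa$'s, if we
count $n=\Tr1$ among them. For large $n$ these traces are independent
variables. Order by order in $\kappa$, $Z_m$ is a polynomial in them, with
linear part $\Tr{\cal U}^m/m$. We thus need the coefficient of $\omega$ in
$Z_m$ at $n=0$. This replica limit is exact, since it only evaluates a
polynomial.

We take two copies $j=1,2$, with their own ${\bf k}_j$, $\kappa^{(j)}$ and
$n_j$. The product $Z_m^{(1)}\overline{Z_m^{(2)}}$ is a trace over the states
of $m$ bosons $\varphi_{pi}$ and $m$ bosons $\tilde\varphi_{pi}$, where $p$
labels the channel and $i$ the replica. The average over $U$ projects on the
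$U(M)$ singlets, as in \cite{CFZ}. The singlets form blocks labeled by the
Young diagrams $\lambda$ with $m$ boxes and at most $M$ rows. The block
$\lambda$ has dimension $s_\lambda(1^{n_1})s_\lambda(1^{n_2})$, where
$s_\lambda$ is the Schur function. The Gaussian average gives exactly
$e^{-{\cal S}}$, with
\begin{displaymath}
{\cal S}=\frac{g}{M^2}\sum_{\nu,p,q}J^\nu_{pq}J^\nu_{qp},\qquad
J^\nu_{pq}=\varphi_p^\dagger h_\nu^{(1)}\varphi_q-
\tilde\varphi_q^\dagger\bar h_\nu^{(2)}\tilde\varphi_p .
\end{displaymath}
Introduce the matrices
$(A_1)_{ii'}=M^{-1}\sum_p\varphi^\dagger_{pi'}\varphi_{pi}$,
$(A_2)_{ii'}=M^{-1}\sum_p\tilde\varphi^\dagger_{pi}\tilde\varphi_{pi'}$ and
$C_{ii'}=M^{-1}\sum_p\varphi_{pi}\tilde\varphi_{pi'}$. In normal order,
\begin{equation}
{\cal S}=g\sum_\nu\Tr\Big[\sum_{j=1,2}\big(h_\nu^{(j)2}A_j+
h_\nu^{(j)}A_jh_\nu^{(j)}A_j\big)-2h_\nu^{(1)}Ch_\nu^{(2)}C^\dagger\Big].
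\label{S}
\end{equation}

To pass to large $M$, we describe a diagram with $r$ boxes on its diagonal by
the scaled lengths of its rows and columns,
$u_i=(\lambda_i-i+\frac12)/M$ and $v_i=(\lambda_i'-i+\frac12)/M$, $i\le r$.
The bound on the number of rows means that $v_i<1$. We collect these numbers
in a supermatrix,
\begin{equation}
\alpha={\rm diag}(u_1,\dots,u_r|-v_1,\dots,-v_r),\qquad w=\alpha(1+\alpha),
\qquad [\alpha]=\tau,\qquad W=[w],
\label{alpha}
\end{equation}
where $[\,\cdot\,]$ denotes the supertrace. Thus
$[\alpha^k]=\sum u_i^k-\sum(-v_i)^k$. We use three facts.
\begin{itemize}
\item Commutators of $A_j$, $C$ and $C^\dagger$ carry a factor $1/M$. Up to
such terms, the singlet condition gives $CC^\dagger=A_1(1+A_1)$,
$C^\dagger C=A_2(1+A_2)$ and $A_1C=CA_2$.
\item On the block $\lambda$, the Casimir operator $\Tr A_j^k$ equals
$[\alpha^k]+O(1/M)$. The corrections are polynomials in $n_j$, $1/M$ and the
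power sums $[\alpha^{k'}]$ \cite{PP}.
\item At $\kappa=0$, ${\cal S}$ is proportional to the quadratic Casimir
operator of $U(M)$ and equals $2gW(2-\cos q_xa-\cos q_ya)$, where
${\bf q}={\bf k}_1-{\bf k}_2$. Each insertion of the $\kappa$-dependent part
of ${\cal S}$ moves at most one box of $\lambda$ and changes $W$ by $O(1/M)$.
Its position inside the exponential is therefore immaterial.
\end{itemize}
The last fact also identifies $g$, since at short times the exponent is
$gq^2a^2\tau=Dq^2\,(2\pi\hbar\tau/\Delta)$. Together they show that the trace
of $e^{-{\cal S}}$ over a block, divided by its dimension, becomes an average
over the classical matrices
\begin{displaymath}
A_j=O_j\alpha O_j^\dagger,\qquad C=O_1\sqrt w\,O_2^\dagger ,
\end{displaymath}
with Haar-distributed $O_j\in U(n_j)$. For ordinary matrices $\alpha$ this
average is a function of the power sums, and it is to be evaluated at the
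values (\ref{alpha}).

Let $X=O^\dagger\kappa_xO$ and $Y=O^\dagger\kappa_yO$. The average that we
need is given by the Weingarten formula \cite{Col06},
\begin{equation}
\langle X\otimes Y\otimes X\otimes Y\rangle=\sum_{\rho\in S_4}
\Tr_\rho(\kappa_x,\kappa_y,\kappa_x,\kappa_y)\,\rho^{-1}
\sum_{|\Lambda|=4}\frac{\Pi_\Lambda}{(n)_\Lambda}.
\label{Wg}
\end{equation}
Here $\Tr_\rho$ is the product of traces along the cycles of $\rho$,
$\Pi_\Lambda$ projects on the symmetry type $\Lambda$, and $(n)_\Lambda$ is
the product of $n+i'-i$ over the boxes $(i,i')$ of $\Lambda$. As $n\to0$,
\begin{displaymath}
\frac1{(n)_{(4-\ell,1^\ell)}}\simeq\frac{\eta_\ell}{n},\qquad
\eta_\ell=\frac{(-1)^\ell}{\ell!(3-\ell)!},\qquad
\frac1{(n)_{(2,2)}}\simeq-\frac1{n^2}.
\end{displaymath}
The $1/M$ corrections have no other poles. Indeed, the exact trace over a
block is unchanged by conjugation of $\kappa^{(j)}$, so (\ref{Wg}) can be
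applied to it first, and the remaining operations are polynomial in $n_j$.
The coefficients of the poles are therefore given by the classical average as
$M\to\infty$.

On the other hand, Giambelli's formula \cite{Mac} gives
\begin{displaymath}
s_\lambda(1^n)=\pm(n/M)^r\det\Big(\frac1{u_i+v_{i'}}\Big)\,(1+O(n)),
\end{displaymath}
which is the weight familiar from the $z$-measures on partitions \cite{BO}.
Hence {\em only diagrams with $r=1$ and $r=2$ contribute}. For $r=2$ the
dimension cancels the double pole. For $r=1$ it cancels the simple poles. A
double pole cannot occur for $r=1$, because the contribution of each $\lambda$
is a polynomial in $n_j$: the projector on $\lambda$ is a combination of
permutations of the channel indices. The sum over diagrams becomes an integral
with the measure
\begin{displaymath}
d\Gamma_r=\frac1{(r!)^2}\,{\det}^2\Big(\frac1{u_i+v_{i'}}\Big)\,
\delta(\tau-[\alpha])\prod_{i=1}^rdu_i\,dv_i,\qquad u_i>0,\quad 0<v_i<1 .
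\end{displaymath}

We now let $g\to\infty$, measuring ${\bf q}$ and $\kappa$ in units of
$1/(a\sqrt g)$. Expanding (\ref{S}) to second order gives the same expression
with $\sqrt g\,h_\nu$ replaced by the two matrices $k_{x,y}+\kappa_{x,y}$. The
two zone averages become $\int d^2q/4\pi^2g$. The terms $\Tr\kappa_x^2A_j$ and
$\Tr\kappa_y^2A_j$ keep two equal matrices adjacent, so they cannot produce
$\omega$ and may be dropped. The Gaussian integral over ${\bf q}$ is then
\begin{displaymath}
\int d^2q\,e^{-{\cal S}}=\frac\pi W\exp\big(E(X_1)+E(X_2)+2I(X_1,X_2)
+(X\to Y)\big),
\end{displaymath}
where
\begin{displaymath}
E(X)=\frac{[Xw]^2}{W}-[X\alpha X\alpha],\qquad
I(X_1,X_2)=[X_1\sqrt wX_2\sqrt w]-\frac{[X_1w][X_2w]}{W}.
\end{displaymath}
The part of the exponential that is quadratic in each of $X_1,X_2,Y_1,Y_2$ is
the product of $E_1E_2+2I^2$, taken at $X$, with the same expression taken at
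$Y$. In (\ref{Wg}), $\omega$ arises from the two cycles $(1234)$ and $(1432)$.
For two quadratic forms we therefore define $\{F,F'\}$ as the value of
$F(X)F'(Y)$ under the substitution
\begin{displaymath}
X\otimes Y\otimes X\otimes Y\to\frac{(1234)+(1432)}{2}\,{\cal P}_r,\qquad
{\cal P}_1=\sum_{\ell=0}^3\eta_\ell\Pi_{(4-\ell,1^\ell)},\qquad
{\cal P}_2=-\Pi_{(2,2)},
\end{displaymath}
made in each copy. The factor 2 from the two cycles cancels the factor
$\frac12$ in Fukuyama's formula, and we obtain
\begin{equation}
K_{22}=\tau^2\sum_{r=1,2}\int\frac{d\Gamma_r}{W}\,\phi_r,\qquad
\phi_r=\{E,E\}^2+4\{E_1E_2,I^2\}+4\{I^2,I^2\}.
\label{K}
\end{equation}
Setting $\kappa^{(2)}=0$ and taking the coefficient of $n_2$ leaves only
$r=1$, and gives
\begin{equation}
K_{20}=-\tau^2\int\frac{d\Gamma_1}{W}\,\{E,E\}.
\label{K20}
\end{equation}

Consider first $r=1$. Let $b,f$ be the diagonal entries of the $2\times2$
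supermatrix $X$, and let $\psi,\bar\psi$ be its anticommuting entries. Put
$\delta=b-f$, $\theta=\psi\bar\psi$, and
\begin{displaymath}
P=u(1+u),\qquad Q=v(1-v),\qquad W=P+Q,\qquad\gamma=PQ/W .
\end{displaymath}
Then
\begin{displaymath}
E=ub^2+vf^2+2uv\,\theta-\gamma\delta^2,\qquad
I=\gamma\delta_1\delta_2+\sqrt{-PQ}\,(\psi_1\bar\psi_2+\psi_2\bar\psi_1).
\end{displaymath}
The fourfold tensor product is the Fock space of fermions on four sites. The
projector $\Pi_{(4-\ell,1^\ell)}$ selects the states with $\ell$ fermions in
the three modes orthogonal to the uniform one. A diagonal element of
$\rho{\cal P}_1$ is therefore a principal minor, on the occupied sites, of the
$4\times4$ matrix with entries $z\rho_{ii'}+z'$. Here $z'=(1-z)/4$, and at the
end $z^\ell$ is replaced by $\eta_\ell$.

For $\rho=(1234)$, the minors for no site, one site, two adjacent sites, two
opposite sites, three sites and four sites are
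\begin{displaymath}
1,\ z',\ -zz',\ 0,\ z^2z',\ -z^3\quad\to\quad
\frac16,\ \frac16,\ \frac14,\ 0,\ \frac16,\ \frac16 .
\end{displaymath}
This gives the pairings among $b^2$, $bf$ and $f^2$. The form
$[X^2]=b^2-f^2+2\theta$ inserts the transposition $(13)$ and a supertrace over
sites 1 and 3, which turns $\rho$ into a double transposition. Its minors are
$1$, $z'$, $-z^2-2zz'$ or $0$, $-z^2z'$ and $z^3$, with values
$\frac16,\frac16,0,-\frac16,-\frac16$ for $0,\dots,4$ fermions. The pairings
of $[X^2]$ with $b^2$, $bf$, $f^2$ are thus $-\frac16$, $0$, $\frac16$. Its
pairing with itself vanishes, because $[1]=0$. In the basis
$(b^2,bf,f^2,\theta)$ we obtain
\begin{displaymath}
\{\cdot,\cdot\}=\frac1{12}\left(\begin{array}{rrrr}
2&2&0&-2\\2&3&2&0\\0&2&2&2\\-2&0&2&3\end{array}\right).
\end{displaymath}
The odd forms $\delta\psi$ and $\delta\bar\psi$ in $I^2$ do not contribute. By
$U(1|1)$ invariance, the pairing of $\delta X$ with $\delta Y$ is a
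combination of the identity and the exchange operator, and the coefficient of
the latter is $\{\delta b,\delta b\}-\{\delta b,\delta f\}=0$. We may
therefore replace $I^2$ by $\gamma^2\delta_1^2\delta_2^2+2PQ\theta_1\theta_2$.
From the matrix above,
\begin{displaymath}
\{\delta^2,\delta^2\}=\{\delta^2,\theta\}=0,\quad
\{E,\delta^2\}=-\frac\tau6,\quad\{E,\theta\}=\frac{v-u+3uv}6,\quad
\{E,E\}=\frac G6,
\end{displaymath}
where
\begin{equation}
G=u^2+v^2+4uv(v-u)+6u^2v^2+2\gamma\tau .
\label{G}
\end{equation}
The result for $r=1$ is
\begin{equation}
36\,\phi_1=G^2+4\gamma^2\tau^2+8PQ(v-u+3uv)^2+36P^2Q^2 .
\label{phi1}
\end{equation}

For $r=2$ we use two properties of the representation $(2,2)$. In it,
$(1234)=(1432)=(13)=(24)$ and $(12)+(13)+(23)=0$. Its projector is
$\frac1{12}(2+2\Sigma_{22}-\Sigma_3)$, where $\Sigma_{22}$ and $\Sigma_3$ are
the sums of all double transpositions and of all 3-cycles. Insert a diagonal
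matrix $F$ at sites 1 and 3 and take the supertrace of this projector over
them. This leaves on the other two sites the operator
\begin{equation}
{\cal D}_F=\frac16\Big([F]^2-(F_i-F_{i'})^2+
\sigma\big([F^2]-[F](F_i+F_{i'})\big)\Big),
\label{D}
\end{equation}
where $i,i'$ are the indices at these sites and $\sigma$ is the graded
exchange of the sites. Write $\dl{\cal O}\dr=\str({\cal O}\,w\otimes w)$.
Explicitly, let $\epsilon_i=+1$ for the $u$'s and $-1$ for the $v$'s. For
diagonal ${\cal O}$,
\begin{displaymath}
\dl{\cal O}\dr=\sum_{i,i'}\epsilon_i\epsilon_{i'}w_iw_{i'}{\cal O}_{ii'},
\qquad
\dl\sigma{\cal O}\dr=\sum_i\epsilon_iw_i^2{\cal O}_{ii}.
\end{displaymath}
We also need the diagonal matrix
${\cal B}=\str_2({\cal D}_\alpha\,1\otimes w)$, with entries
\begin{equation}
6{\cal B}_i=W\tau^2-[w(\alpha-\alpha_i)^2]+w_i([\alpha^2]-2\tau\alpha_i).
\label{B}
\end{equation}

The form $E$ is the contraction with
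$w\otimes w/W-\sigma\,\alpha\otimes\alpha$. Pairing with $E(X)$ thus replaces
$Y\otimes Y$ by ${\cal D}_\alpha-\sigma{\cal D}_w/W$. From (\ref{D}),
$\str_2(\sigma{\cal D}_F\,1\otimes F)=0$, and
$\str({\cal D}_w\,\alpha\otimes\alpha)=\dl{\cal D}_\alpha\dr$ by the symmetry
between the two pairs of sites. It follows that
\begin{displaymath}
\{E,E\}=\frac{2\dl{\cal D}_\alpha\dr}{W},\qquad
\{E_1E_2,I^2\}=\dl({\cal D}_\alpha-\sigma{\cal D}_w/W)^2\dr
-\frac{2[{\cal B}^2w]}W+\frac{\dl{\cal D}_\alpha\dr^2}{W^2}.
\end{displaymath}
In $\{I^2,I^2\}$ we sort the terms by the number of sites at which the second
term of $I$ is chosen.
\begin{itemize}
\item With no such site we get $\str(\Pi_{(2,2)}w^{\otimes4})=2s_{22}(w)$.
\item Each of the four terms with one site is
$-W^{-1}\str(\Pi\Pi'w^{\otimes5})$, where $\Pi$ and $\Pi'$ are two $(2,2)$
projectors that share three sites. Add a fifth box to either standard tableau
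of shape $(2,2)$. In Young's orthogonal basis the diagonal element of $(45)$
is then $\pm\frac12$. The supertrace is therefore
$\frac12(s_{32}+s_{221})=\frac12Ws_{22}(w)$, and these four terms cancel the
previous one.
\item The pairs of sites $\{1,3\}$ and $\{2,4\}$ each give
$\dl{\cal D}_w^2\dr/W^2$. For the pair $\{1,2\}$, symmetrization replaces
$(13)$ by $-\frac12(12)$ in each copy. Each of the four mixed pairs thus gives
one quarter of this value.
\item With three or four sites, symmetrization over three of them gives zero.
\end{itemize}
Hence $\{I^2,I^2\}=3\dl{\cal D}_w^2\dr/W^2$, and
\begin{equation}
\phi_2=\frac{8\dl{\cal D}_\alpha\dr^2+16\dl{\cal D}_w^2\dr}{W^2}
-\frac{8\dl\sigma{\cal D}_\alpha{\cal D}_w\dr+8[{\cal B}^2w]}{W}
+4\dl{\cal D}_\alpha^2\dr .
\label{phi2}
\end{equation}
The polynomial $W^2\phi_2$ vanishes at $u_i=-v_{i'}$, where the power sums
reduce to those of $r=1$ and $\Pi_{(2,2)}$ acts as zero. It is thus divisible
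by $\prod(u_i+v_{i'})$, and the integral (\ref{K}) converges at small
$u_i+v_{i'}$.

Equations (\ref{var}), (\ref{K}), (\ref{phi1}) and (\ref{phi2}) determine the
variance for every $T/\Delta$. The integrals can be done analytically in two
limits.

1) For $T\gg\Delta$ only $\tau\ll1$ matters, and $w\simeq\alpha$. Then
$36\phi_1\simeq\tau^4+8uv\tau^2+8u^2v^2$, which contributes $13\tau^4/180$ to
$K_{22}$. In $\phi_2$ the leading term is $16\dl{\cal D}_w^2\dr/W^2$. With
$p_k=[w^k]$, Eq.\ (\ref{D}) gives
\begin{eqnarray*}
36\dl{\cal D}_w^2\dr&=&p_1^6-6p_1^3p_3+5p_1^2p_2^2+2p_1p_5-8p_2p_4+6p_3^2\\
&=&4(s_{42}+s_{2211})+36(s_{33}+s_{222})+18s_{321}.
\end{eqnarray*}
For a six-box diagram with arms $d_1,d_2$ and legs $d_1',d_2'$,
\begin{displaymath}
{\det}^2\Big(\frac1{u_i+v_{i'}}\Big)s_\Lambda(\alpha)=
\det\Big(\frac1{u_i+v_{i'}}\Big)\det\big(u_i^{d_k}\big)
\det\big(v_i^{d_k'}\big),
\end{displaymath}
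so that for $\tau<1$
\begin{displaymath}
\int d\Gamma_2\,s_\Lambda(\alpha)=\frac{\tau^5}{5!}
\det\Big(\frac{d_k!\,d'_{k'}!}{d_k+d'_{k'}+1}\Big).
\end{displaymath}
The last determinant is $9/20$, $1/36$ and $16/45$ for $(4,2)$, $(3,3)$ and
$(3,2,1)$, and it is the same for the transposed diagrams. The contribution of
$r=2$ is then $8\tau^4/180$. The substitution $u\leftrightarrow-v$ reverses
all supertraces and preserves $\phi_r$, so the expansion of $K_{22}$ contains
only even powers. Therefore $K_{22}=\frac7{60}\tau^4+O(\tau^6)$, and
\begin{equation}
\langle\delta\chi^2\rangle=\frac7{10\pi}\frac\Delta T(k_Fl)^3\chi_L^2
\left(1+O(\Delta^2/T^2)\right).
\label{high}
\end{equation}
The number $7/60$ is exactly the coefficient of $\beta_1^2\beta_2^2\tau^4$ in
the diffuson factor $(\beta_1-\beta_2)\tau/\sinh(\beta_1-\beta_2)\tau$. We
thus recover the diffusion approximation.\footnote{Equation (\ref{high})
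agrees with the diagrammatic formula (3) of Ref.\ \cite{NZ}. Carrying out the
sums in that formula, we find a prefactor half as large as the one printed in
their Eq.\ (4), so that $28/5$ in their Eq.\ (5) becomes $14/5$.} Its relative
error is of the second order in $\Delta/T$, which is smaller than the first
order estimate made in \cite{NZ}.

2) For $T\ll\Delta$ we need $\tau\gg1$. Since $v_i<1$, the boxes are then
mostly in the rows. The term $r=1$ of $K_{22}$ is $O(\tau^2)$. For $r=2$ write
$W^2\phi_2=\Psi\prod(u_i+v_{i'})$. The polynomial $\Psi$ has total degree at
most 8. Its degree in each $u_i$ is at most 6, because the coefficients of $E$
and $I$ grow at most linearly in $u_i$ when the other variables are fixed. The
integrand of (\ref{K}) is
\begin{displaymath}
\frac{(u_1-u_2)^2(v_1-v_2)^2\,\Psi}{4W^3\prod(u_i+v_{i'})}.
\end{displaymath}
By these degree bounds, the part of $\Psi$ of degree 8 in the $u$'s gives an
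integral of the order of $\tau$, and the rest gives $O(\ln\tau)$. To this
accuracy we may keep the $v$'s only in $(v_1-v_2)^2$, whose integral is $1/6$,
and put $\alpha={\rm diag}(u_1,u_2)$, $w=\alpha^2$.

On this two-dimensional space, $6{\cal D}_F$ has the eigenvalues $2F_2^2$,
$2F_1^2$, $2F_1F_2$ on the symmetric states and $6F_1F_2$ on the antisymmetric
one. With $p=u_1u_2$ we find
\begin{eqnarray*}
&&\dl{\cal D}_\alpha\dr=\frac{p^2(W+4p)}3,\qquad
\dl{\cal D}_w^2\dr=\frac{p^4(W^2+8p^2)}9,\qquad
\dl{\cal D}_\alpha^2\dr=\frac{4p^4}3,\\
&&\dl\sigma{\cal D}_\alpha{\cal D}_w\dr=\frac{p^4(W-8p)}9,\qquad
[{\cal B}^2w]=\frac{p^4(5W+8p)}9 .
\end{eqnarray*}
Thus $\phi_2=\frac89p^4(3+4\xi+8\xi^2)$ with $\xi=2p/W$. Setting
$u_{1,2}=\tau(1\pm y)/2$, so that $\xi=(1-y^2)/(1+y^2)$, we obtain
\begin{equation}
K_{22}\simeq\frac{\tau^3}{27}\int_0^1dy\,(1-\xi)(3+4\xi+8\xi^2)
=\frac{52-15\pi}{54}\,\tau^3,
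\label{long}
\end{equation}
with an error $O(\tau^2\ln\tau)$. The integral (\ref{var}) is logarithmic and
is cut off at $\tau\sim\Delta/T$:
\begin{equation}
\langle\delta\chi^2\rangle=(k_Fl)^3\chi_L^2
\left[\Big(\frac{208}{3\pi}-20\Big)\ln\frac\Delta T+O(1)\right].
\label{low}
\end{equation}
The coefficient of the logarithm is about $2.07$. The rms fluctuation thus
exceeds the scale $(k_Fl)^{3/2}|\chi_L|$ of Ref.\ \cite{NZ} by a factor that
grows without bound on cooling.

A two-band estimate explains this logarithm and gives an independent check of
its coefficient. It is not needed for the derivation. We set $\hbar=\Delta=1$
and measure lengths in units of $a\sqrt g$. Near a small gap the Hamiltonian
is a tilted Dirac cone,
\begin{displaymath}
\varepsilon_0+{\bf v}_0\cdot{\bf k}+
\vec\sigma\cdot(m_0\vec n+\vec V_xk_x+\vec V_yk_y),
\end{displaymath}
where $\vec n$ is the unit normal to $\vec V_x$ and $\vec V_y$. The eight
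velocity components are independent Gaussians with variance $1/4\pi^2$. The
unitary level repulsion, $\pi^2s^2/3$ at spacing $s$, gives the density of
cones $(2\pi/3){\cal J}\,d\varepsilon_0\,dm_0\,d^2k$, where
${\cal J}=|\vec V_x\times\vec V_y|$. Let $\vartheta$ be the dimensionless tilt
and $\zeta^2=1-\vartheta^2$. For $\vartheta<1$ the Landau levels are
$\varepsilon_0\pm\zeta(m_0^2+2j\zeta{\cal J}\beta)^{1/2}$ \cite{Luk07}. By the
Euler--Maclaurin formula, the $\beta^2$ term in the trace of the evolution
operator at time $t=2\pi\tau$ has amplitude
${\cal J}\zeta^2t\sin(\zeta m_0t)/12\pi m_0$ per unit area. This is the
diamagnetic plateau of a gapped cone \cite{Kos10}. Overtilted cones have no
such plateau (cf.\ \cite{tilt}), and we omit them.

Adding the squared amplitudes of all cones gives
$K_{22}=\tau^3\langle{\cal J}^3\zeta^5\rangle/108$, where the velocities are
now scaled to unit variance. We have $\langle{\cal J}^3\rangle=24$. With the
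weight ${\cal J}^3$, the variable $\vartheta^2$ has the density
$\frac52(1+\vartheta^2)^{-7/2}$, and the mean of $\zeta^5$, restricted to
$\vartheta<1$, is $13/3-5\pi/4$. The product is precisely (\ref{long}). The
low temperature variance is therefore due to rare cones whose gap contains the
chemical potential. All gap scales between $T$ and $\Delta$ contribute
equally.

We now turn to the average at a fixed number of electrons ${\cal N}$. By time
reversal symmetry $\partial_H{\cal N}=0$ at $H=0$. The canonical
susceptibility is then equal to $\chi(\mu)$, taken at the chemical potential
of the given sample. Averaging uniformly over the filling means averaging over
$\mu$ with the weight $\partial_\mu{\cal N}=-\partial_\mu^2\Omega$, whose mean
is $2N/\Delta$. The correction to the Landau term is therefore
\begin{displaymath}
\langle\chi_p\rangle=\frac\Delta{2N}
\langle\partial_H^2\delta\Omega\;\partial_\mu^2\delta\Omega\rangle
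=-\frac{12}\pi k_Fl|\chi_L|\int_0^\infty\frac{d\tau}{\tau^2}R^2K_{20}.
\end{displaymath}
No expansion in the fluctuations of $\mu$ is involved here. In (\ref{K20}) we
use the variable $x=W/\tau=1+u-v$, which runs from $|1-\tau|$ to $1+\tau$.
Equation (\ref{G}) becomes
\begin{displaymath}
G=\frac{3x^4-5x^3}8-\frac{1+3\tau^2}4x^2+\frac{3(1+\tau^2)}4x
+\frac{3\tau^4+6\tau^2-1}8-\frac{(1-\tau^2)^2}{8x},
\end{displaymath}
and $K_{20}=-\Xi/12\tau$ with $\Xi=\int G\,dx/x$. Thus
\begin{equation}
\langle\chi_p\rangle=\frac{k_Fl|\chi_L|}\pi
\int_0^\infty\frac{d\tau}{\tau^3}R^2(\tau)\,\Xi(\tau),
\label{av}
\end{equation}
where
\begin{displaymath}
\Xi=\frac{3\tau^4+6\tau^2-1}8\ln\left|\frac{1+\tau}{1-\tau}\right|
+\frac\tau4+\left\{\begin{array}{ll}
\frac7{12}\tau^3, & \tau<1,\vspace{2mm}\\
\frac43-\frac34\tau^3, & \tau>1.\end{array}\right.
\end{displaymath}
At short times $\Xi\simeq2\tau^3$, and at long times $\Xi\simeq2\tau$, so the
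integral converges at $T=0$. Expanding the logarithm in $\tau$ or in $1/\tau$,
we find that the intervals $\tau<1$ and $\tau>1$ give $5/6+3\pi^2/16$ and
$7/6+3\pi^2/16$. Hence
\begin{equation}
\langle\chi_p\rangle=k_Fl|\chi_L|\times\left\{\begin{array}{ll}
\Delta/(6\pi T), & T\gg\Delta,\vspace{2mm}\\
2/\pi+3\pi/8\approx1.81, & T\to0.\end{array}\right.
\label{avlim}
\end{equation}
The first line has the dependence found in \cite{NZ}. The second shows that
the average, unlike the variance, has a finite limit at zero temperature.

In conclusion, we list the approximations that were made. For the network
(\ref{U}), the results are the leading terms of the expansions in $1/M$ and
$1/g$, with no expansion in $\Delta/T$. We have not calculated or bounded the
subleading terms uniformly in $T$. In particular, Eq.\ (\ref{low}) refers to
large $g$ first and small $T/\Delta$ afterwards. The application to a cell
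with impurities rests on random matrix universality, which we assume and do
not prove. It also neglects the neighborhoods of the four time reversal
invariant momenta, which occupy a fraction of the order of $1/g$ of the zone.
Finally, the lattice is infinite and exactly periodic, and the field is
infinitesimal. A finite size, a finite field or dephasing will cut off the
logarithm in (\ref{low}) once it smears the smallest gaps that contribute.

\end{document}
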